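# Persistence of High-order Vector Rogue Waves under Detuning of the Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vector rogue waves of Ling, Guo and Zhao, which contain $N^2$ or $N(N+1)$ fundamental rogue waves, require an exactly tuned plane wave. We prove that they, and their $n$-component analogues, continue to every nearby background, uniformly in space and time. For a detuning $\delta$, the error is $O(\delta)$ with $N(N+1)$ waves and of sharp order $\delta^{1/2}$ with $N^2$ waves. For two components we determine all rogue waves with this property: the general solution of order $(N_1,N_2)$ persists exactly when $N_1N_2=0$ or $N_2-N_1\in\{0,1\}$. We also prove that six fundamental rogue waves can emerge on one line, as Ling, Guo and Zhao expected, and that eight can.

*Introduction*— Rogue waves (RWs) are large excitations localized in both space and time. They are commonly modeled by rational solutions of the nonlinear Schrödinger equation (NLSE). In the scalar equation, the solution of order $N$ can split into $N(N+1)/2$ fundamental RWs [2,3].

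Coupled systems allow other counts. Ling, Guo and Zhao [1] found second-order vector RWs made of four or six fundamental ones. Yang and Yang [4] enlarged this family to solutions of order $(N_1,N_2)$, which contain $N_1(N_1-N_2+1)+N_2^2$ fundamental RWs. Solutions and patterns with more components were studied in [5–7]. All these families use a background on which the characteristic equation has a root of multiplicity at least three, a condition that generic perturbations destroy.

Zhao, Guo and Ling [8] asked whether this tuning is essential. They built RWs on untuned backgrounds from two simple branch points, including groups of $3+1$ and $3+3$ waves. Deng, Lin and Ling [9] described the patterns of such solutions at all orders. These works treat the two regimes separately. To our knowledge, it has not been determined whether a given tuned RW has a counterpart on nearby backgrounds.

In this letter we settle this question for the two-component system, at all orders and for all internal parameters. The affirmative half holds for any number of components. We use the binary Darboux transformation [10] and describe RWs by finite-dimensional spaces, as in Wilson's work [11]. The obstruction comes from a terminating series for a differential operator, in the spirit of [12].

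*The $n$-component coupled model*— We consider

$$iq_t+q_{xx}+2|q|^2q=0,\qquad q\in\mathbb C^n. \tag{1}$$

A background is a plane wave $a_je^{i\theta_j}$ with $a_j>0$, distinct real $b_j$, and $\theta_j=b_jx+(2|a|^2-b_j^2)t$. Put

$$F(s)=s+\sum_j\frac{a_j^2}{s-ib_j}.$$

The zeros of $F'$ avoid the imaginary axis and are symmetric about it. Hence $n$ of them, counted with multiplicity, lie in $\operatorname{Re}s>0$. We call these *branch points*. A branch point $p$ is *$r$-fold* if $F-F(p)$ vanishes there to order $r$. It is *simple* if $r=2$ and *triple* if $r=3$.

Generic backgrounds have only simple branch points, since the discriminant is nonzero for small $a_j$. The tuned background of [1] has the triple point $p=\sqrt3/2$ and is

$$a_1=a_2=1,\qquad b_1=-b_2=\tfrac12. \tag{2}$$

For each branch point $p$, let $V_p$ be $e^{px}$ times a finite-dimensional space of polynomials. Call $V=\bigoplus_pV_p$ *admissible* if $F(\partial)V\subset V$, where $\partial=\partial_x$. Take a basis $f=(f_1,\dots,f_K)$ with exponents $p_1,\dots,p_K$, and evolve it by $f_t=if_{xx}$. Set

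$$g_j=(\partial-ib_j)^{-1}f,\qquad \Omega=\int_{-\infty}^xf^\dagger f\,dx'>0,\qquad \omega_j=\prod_k\frac{ib_j-p_k}{ib_j+\bar p_k}.$$

Throughout, an RW means a solution of the form

$$q_j=a_je^{i\theta_j}v_j,\qquad v_j=\frac{\det(\Omega-g_j^\dagger f)}{\omega_j\det\Omega}. \tag{3}$$

To verify (1), put $\sigma=f\Omega^{-1}f^\dagger=(\ln\det\Omega)_x$. The binary Darboux transformation
$$\phi\mapsto\phi-f\Omega^{-1}\int_{-\infty}^xf^\dagger\phi$$
takes solutions of $i\phi_t+\phi_{xx}=0$ to solutions of $i\phi_t+\phi_{xx}+2\sigma_x\phi=0$ [10]. Applying it to $e^{ib_jx-ib_j^2t}$ shows that $q_j$ solves the linear equation with potential $2|a|^2+2\sigma_x$. Next write $F(\partial)f=fA$. Integration gives

$$\Omega A+A^\dagger\Omega=f^\dagger f+\sum_ja_j^2g_j^\dagger g_j. \tag{4}$$

Multiplying by $f\Omega^{-1}$ on the left and $\Omega^{-1}f^\dagger$ on the right yields $\sigma_x=|q|^2-|a|^2$, which proves (1).

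Let $S_p$ be the set of degrees of the polynomials in $V_p$, and let $K_p=|S_p|$. Define $\nu_p$ and $\alpha_p$ by the Wronskian

$$\operatorname{Wr}\big(e^{y\partial^2}x^k:k\in S_p\big)\propto x^{\nu_p}+\alpha_p\,y\,x^{\nu_p-2}+\cdots. \tag{5}$$

Thus $\nu_p=\sum_{k\in S_p}k-K_p(K_p-1)/2$. The sum $\nu=\sum_p\nu_p$ is the number of fundamental RWs in a fully split pattern [4,9]. We write

$$\xi_p=x+2ipt,\qquad \rho=\sqrt{x^2+t^2},\qquad \|u\|=\max_j\sup_{\mathbb R^2}(1+\rho)|u_j|.$$

**Lemma 1.**

(a) After removal of a common exponential, both determinants in (3) are polynomials of degree $2\nu$. The denominator $\tau$ is bounded below by a positive multiple of $(1+\rho)^{2\nu}$, and
$$v_j=1+2i\operatorname{Im}R_j+O(\rho^{-2}),\qquad R_j=\sum_p\frac{\nu_p}{(p-ib_j)\xi_p}.$$

(b) The solution determines every $\nu_p$ and $\alpha_p$.

(c) If $e^{px}\in V$, then $V$ and $(\partial-p)(\partial+\bar p)^{-1}V$ give the same $v$.

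(d) Any two RWs, possibly on different backgrounds, satisfy $\|R_j(\cdot,1)-R_j'(\cdot,1)\|_{L^2}\le C\|v-v'\|$. If the backgrounds converge and $\|v^{(k)}-v\|\to0$, then $\nu^{(k)}=\nu$ for large $k$.

*Proof.* Write $f_k=\ell_k(e^{sx+is^2t})$, where $\ell_k$ is a combination of $s$-derivatives at $p_k$. Choose the basis so that the degrees within each $V_p$ are distinct. Put

$$\mathcal C(\phi)=(\ell_1\otimes\cdots\otimes\ell_K)\Big(\phi\prod_{k<l}(s_l-s_k)\Big),\qquad E=e^{\sum_k(s_kx+is_k^2t)}.$$

Then $\operatorname{Wr}(f)=\mathcal C(E)$, and Cauchy's determinant gives

$$\det\Omega=(\bar{\mathcal C}\otimes\mathcal C)\Big(\bar E(s')E(s)\Big/\prod_{k,l}(\bar s_k'+s_l)\Big). \tag{6}$$

The numerator in (3) is given by (6) with the extra factor $\prod_k(ib_j-s_k)/(ib_j+\bar s_k')$.

In the variables belonging to $V_p$, the functional $\mathcal C$ has order $\nu_p$. Let $E_0$ and $\phi_0$ denote values at $s_k=p_k$. For every symmetric analytic $\phi$, the quotient $\mathcal C(\phi E)/E_0$ is therefore a polynomial of degree at most $\nu$. If $\phi_0\ne0$, Taylor expansion shows that it equals

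$$\kappa\phi_0\prod_p\xi_p^{\nu_p}\Big[1+\sum_p\Big(\frac{\gamma_p+\nu_p\phi_p}{\xi_p}+\frac{i\alpha_pt}{\xi_p^2}\Big)+O(\rho^{-2})\Big]. \tag{7}$$

Here $\kappa\ne0$ and $\gamma_p$ do not depend on $\phi$, and $\phi_p$ is the logarithmic derivative of $\phi$ in one variable belonging to $V_p$. Using (7) in both sets of variables, together with $\Omega>0$, proves (a).

The solution determines $(\ln\tau)_{xx}=\sigma_x$, and hence $\tau$ up to a constant. The top part of $\tau$ determines the $\nu_p$. The next part determines the $\alpha_p$, because $1/\xi_p$, $t/\xi_p^2$ and their conjugates are linearly independent. This proves (b).

For (c), take $\ell_1$ to be evaluation at $p$ in (6). Each remaining variable then acquires the factor $(s-p)/(s+\bar p)$ or its conjugate.

Finally, (a) gives $2|\operatorname{Im}(R_j-R_j')|\le\|v-v'\|/\rho$. The functions $R_j(x,1)$ lie in the Hardy space of the upper half-plane, so the estimate in (d) follows. Norm convergence thus implies convergence of $R_j(iY,1)$ for $Y>0$. For fixed large $Y$, the real part of $iR_j(iY,1)$ is a combination of the $\nu_p$ with weights bounded below by a positive constant. So $\nu^{(k)}$ is bounded, and comparing residues in the limit gives $\nu^{(k)}=\nu$ for large $k$. ∎

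By (c) we may take $V$ *reduced*, meaning $0\notin S_p$ for all $p$. At an $r$-fold point, $F(\partial)-F(p)$ lowers degrees by $r$, so $S_p$ is closed under subtracting $r$. Let $m=\max S_p$. We call a reduced $V_p$

- *cyclic* if $S_p=\{m,m-r,m-2r,\dots\}$;
- *cocyclic* if $S_p=\{k:0<k\le m,\ r\nmid k\}$.

An RW is *principal* if every nonzero $V_p$ is cyclic or cocyclic.

At a simple point this is automatic, and $\nu_p=N(N+1)/2$, where $N$ is the order. At a triple point, $S_p$ has $N_1$ elements congruent to $2$ and $N_2$ congruent to $1$ modulo $3$, as in [4]. Such a $V_p$ is cyclic when $N_1N_2=0$ and cocyclic when $N_2-N_1\in\{0,1\}$.

The solutions of [1] are the cyclic ones. Indeed, their spectral parameter is $iF/3$, their eigenfunctions form one Jordan chain, and their matrix is $-3i\Omega$ by (4).

*Vector rogue waves under detuning*— Let $\delta$ be the distance between two parameter vectors $(a,b)$. We say that an RW *persists* if every nearby background carries an RW $v^\delta$ with $\|v^\delta-v\|\to0$ as $\delta\to0$. By Lemma 1(a), the weight in this norm matches the decay of RWs.

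**Theorem 1.** For every $n$, every principal RW persists, with the same $\nu$ and with
$$\|v^\delta-v\|\le C\delta^{1/(r-1)},$$
where $r$ is the largest multiplicity of its branch points and $C$ depends on the RW.

For $n=2$ and a triple point, the error is $O(\delta)$ if $\nu=N(N+1)$ and $O(\delta^{1/2})$ if $\nu=N^2$. When the point splits, the orders at the two simple points are $N,N$ and $N,N-1$, respectively. The exponent $1/2$ cannot be improved.

**Theorem 2.** Suppose an RW is neither cyclic nor cocyclic at a triple point $p$. Let $v^{(k)}$ be RWs on backgrounds that tend to the given one and on which $p$ has split into two simple points. If $v^{(k)}\to v$ pointwise, then $\nu^{(k)}>\nu$ for all large $k$.

In particular, the RW does not persist. If $\nu^{(k)}$ is bounded, even unweighted uniform convergence is impossible.

For $n=2$ every branch point is simple or triple. Hence **a two-component RW persists if and only if it is principal.** The same holds for any $n$ when all branch points have $r\le3$. The smallest RW that fails has $(N_1,N_2)=(2,1)$ and five fundamental waves.

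*Proof of Theorem 1.* We deform each $V_p$ separately. Put $z=s-p$, and let $H$ be the functions holomorphic on a small closed disc about $p$. All integrals are taken around its boundary. Write $m=rM+l$ with $1\le l\le r-2$, or else write $m=rM-1$ and set $l=0$. Let

$$d=(r-1)M+l,\qquad U_0=\mathbb C[F]+z^{m+1}H.$$

Then $U_0$ has codimension $d$, and $m+1\le2d$.

If $V_p$ is cocyclic, its annihilator in $H$ is an $F$-module. It contains $z^{m+1}H$ and a polynomial $G$ with $G(p)\ne0$, so it equals $GU_0$ by counting dimensions.

If $V_p$ is cyclic, it consists of the integrals $\oint Gh\,e^{sx}z^{-m-1}ds$ with $h\in U_0$, for some $G$ with $G(p)\ne0$. Reading Lemma 1(c) backwards, we may replace $z^{-m-1}$ by $z^{-2d}$. This only multiplies the functions $G$ by nonvanishing factors. We shrink the disc so that $G$ has no zeros.

On a nearby background, $F'$ is a unit of $H$ times a monic polynomial $Q=z^{r-1}+O(\delta)$. Choose a monic factor $Q_1$ of $Q$ of degree $l$. With $\partial_F=(F')^{-1}\partial_s$, define

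$$U=\{h\in H:\ \partial_F^kh\in H\ \text{for }k\le M,\quad \partial_s\partial_F^Mh\in Q_1H\}. \tag{8}$$

Consider an $r'$-fold branch point $p'$ at which $Q_1$ vanishes to order $l'$. Use a local coordinate $w$ with $F-F(p')=w^{r'}$. There (8) excludes exactly the powers

$$w^k,\qquad r'\nmid k,\quad k\le r'M+l'. \tag{9}$$

It follows that $U$ is an $F$-module of codimension $d$, and that it contains $ZH$, where $Z=Q^{2M}Q_1^2$. At $\delta=0$ we have $U=U_0$ and $Z=z^{2d}$. In the cocyclic and cyclic cases, respectively, define

$$V^\delta=\{\ell(e^{sx}/G):\ell(U)=0\},\qquad V^\delta=\Big\{\oint\frac{Gh\,e^{sx}}{Z}\,ds:h\in U\Big\}.$$

Both spaces are admissible, because the conditions (9) are local.

In either case, $\nu_{p'}$ is the number of pairs consisting of an excluded exponent in (9) and a smaller allowed exponent. Thus

$$\nu_{p'}=(r'-1)\frac{M(M+1)}2+l'(M+1).$$

Since $\sum(r'-1)=r-1$ and $\sum l'=l$, the total is independent of the background. For $r=3$ it is $M(M+1)$ if $l=0$ and $(M+1)^2$ if $l=1$. At a simple point the order is $M+l'$.

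It remains to estimate the change in $v$. Let $\eta$ be $\delta$ plus the size of the coefficients of $Q_1-z^l$. Then $\eta=\delta$ if $l=0$, and $\eta=O(\delta^{1/(r-1)})$ in general. By induction on $k$, the space $U$ is the common kernel of the $d$ functionals

$$\oint z^i\partial_F^kh\,ds\quad(0\le i\le r-2,\ 1\le k\le M),\qquad \oint\frac{z^i\partial_s\partial_F^Mh}{Q_1}\,ds\quad(0\le i<l).$$

These are independent, and they change by $O(\eta)$. Their kernel on polynomials of degree below $2d$ represents $U/ZH$, and it has a basis that changes by $O(\eta)$.

Consequently $f$, $g_j$ and $\Omega$ change by $O(\eta)$ at each fixed $(x,t)$. So do $\omega_j$ and $E_0$, because the exponents of $V^\delta$ are the roots of $Q^MQ_1$. The two polynomials in Lemma 1(a) have fixed degree, so their coefficients change by $O(\eta)$. The lower bound on $\tau$ therefore holds uniformly for small $\eta$. The numerator of $v_j-1$ has degree at most $2\nu-1$, and we obtain $\|v^\delta-v\|=O(\eta)$.

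For sharpness, replace $\pm\frac12$ in (2) by $\pm\beta$, with $\beta=\frac12+\delta$. The branch points satisfy
$$p_\pm^2=1-\beta^2\pm\sqrt{1-4\beta^2},$$
so $p_\pm=p\pm\varepsilon+O(\delta)$ with $|\varepsilon|\asymp\delta^{1/2}$.

Let $\nu=N^2$. By Lemma 1(d), any sufficiently close RW has $\nu_++\nu_-=N^2$. Both summands are triangular numbers, and $N^2$ is not twice a triangular number, so $\nu_+\ne\nu_-$. Then $R_j(\cdot,1)$ changes by

$$(\nu_+-\nu_-)\,\varepsilon\,\partial_p\big[(p-ib_j)\xi_p\big]^{-1}+O(\delta).$$

Lemma 1(d) now bounds the distance below by a positive multiple of $\delta^{1/2}$. ∎

*The obstruction at a triple branch point*— Theorem 2 rests on the following identity.

**Lemma 2.** Let $\nu$ be an integer, let $c,\Delta\in\mathbb C$, and put

$$L=\partial^3-3\partial-\frac{3\nu}{x^2}\partial+\frac{3\Delta}{x^2}+\frac{3\nu+c}{x^3}.$$

Suppose $L\psi=(z^3-3z)\psi$ has a solution $\psi=e^{zx}\sum_{k=0}^K\psi_k(z)x^{-k}$ with polynomial coefficients and $\psi_0\not\equiv0$. Then two roots of $k^3-(3\nu+1)k-c$ differ by $1$ or $2$.

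*Proof.* Set $\psi_k=0$ outside $0\le k\le K$. Comparing powers of $x$ gives

$$A_k\psi_k+J_k\psi_{k-1}=(z^2-1)(k+1)\psi_{k+1}, \tag{10}$$

where
$$A_k=z[k(k+1)-\nu]+\Delta,\qquad 3J_k=c+(3\nu+1)k-k^3.$$

At $z=1$ this system is triangular. If no $A_k(1)$ vanished, all $\psi_k$ would vanish near $z=1$. Hence $\nu-\Delta=N(N+1)$ for some integer $N\ge0$, and only $A_N(1)$ vanishes.

Put $\zeta=z-1$, $e=z^2-1$ and $J=J_N$. Then

$$A_k=(1+\zeta)(k-N)(k+N+1)-\zeta\Delta,$$
$$J_{N-1}=J-\Delta-2N,\qquad J_{N+1}=J+\Delta,\qquad J_{N+2}=J+2\Delta-2(N+1).$$

For $N\ge1$, eliminating every unknown except $\psi_N$ gives

$$A_N+\frac{e(N+1)J_{N+1}}{A_{N+1}+e(N+2)J_{N+2}/A_{N+2}}+\frac{eNJ_N}{A_{N-1}+e(N-1)J_{N-1}/A_{N-2}}=O(\zeta^3).$$

The coefficient of $\zeta$ vanishes identically. The coefficient of $\zeta^2$ gives

$$\frac{J+\Delta}{2N+3}\Big[1+\Delta-\frac{N+2}{N+1}(J+\Delta)\Big]+\frac{J}{2N-1}\Big[1+\Delta+\frac{N-1}{N}J\Big]=0.$$

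Let $\Gamma=N(N+1)(2N+1)+3N\Delta$, so that $3J=c+\Gamma$. Clearing denominators yields

$$3J^2-2\Gamma J=\Delta N(2N-1)(N+1-\Delta).$$

Completing the square and writing $X=N(N+1)$, we get

$$c^2=X\big[4X^2+X+3\Delta(4X-1)+3\Delta^2\big].$$

This also holds for $N=0$, where the coefficient of $\zeta$ gives $J_1=\Delta=\nu$ and hence $c=0$. Substituting $X=\nu-\Delta$, we arrive at

$$c^2=4\nu^3+\nu^2-(9\nu-4)\Delta^2+5\Delta(\Delta^2-\nu). \tag{11}$$

The system (10) is invariant under $z\to-z$, $\Delta\to-\Delta$, $\psi_k\to(-1)^k\psi_k$. So (11) also holds with $-\Delta$, and therefore

$$\Delta(\Delta^2-\nu)=0.$$

If $\Delta=0$, then $c=\pm N(N+1)(2N+1)$, and the roots are $\pm\{2N+1,\,-N,\,-N-1\}$. If $\Delta^2=\nu$, then $c=\pm2\Delta(\Delta^2-1)$, and the roots are $\pm\{2\Delta,\,1-\Delta,\,-1-\Delta\}$. ∎

*Proof of Theorem 2.* Suppose that $\nu^{(k)}\le\nu$ along a subsequence.

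*Step 1: the limit space.* Take the spaces $V^{(k)}$ reduced. Their dimensions and degrees are then bounded. Group their components according to the limit of the branch point. The group tending to $p$, with points $p^{(k)}\pm\varepsilon_k$, consists of integrals

$$\oint\frac{h(s)e^{sx}\,ds}{[(s-p^{(k)})^2-\varepsilon_k^2]^M},\qquad \deg h<2M,$$

for some fixed $M$. The other groups have similar representations. By compactness of Grassmannians, a subsequence converges to an admissible space $V^\infty$, and this space gives the solution $v$.

By Lemma 1(b), $V^\infty$ has the same $\nu_p$ and $\alpha_p$ as $V$ at every branch point. The degree of a Wronskian can only drop in the limit, while $\nu^{(k)}\le\nu$. So no group loses degree. In Steps 2 and 3 we keep only the group at $p$, and $\nu,\alpha,K$ refer to it.

*Step 2: a criterion on the degrees.* If the kernel of $D=\partial^K+d_1\partial^{K-1}+\cdots$ is invariant under $\partial^3-\kappa\partial$, right division gives

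$$LD=D(\partial^3-\kappa\partial),\qquad L=\partial^3-(\kappa+3d_1')\partial+3(d_1d_1'-d_1''-d_2'). \tag{12}$$

Let $D_0=\partial^K+\sum_je_jx^{-j}\partial^{K-j}$ annihilate the monomials $x^k$, $k\in S_p$. For the Wronskian $W$ in (5), its first two coefficients are $-W_x/W$ and $(W_{xx}-W_y)/(2W)$ at $y=0$. Hence $e_1=-\nu$ and $e_2=(\nu^2-\nu-\alpha)/2$. With $\kappa=0$, (12) gives

$$L_0=\partial^3-3\nu x^{-2}\partial+(3\nu+c)x^{-3},\qquad c=-3\alpha.$$

Let $\mu_0,\mu_1,\mu_2$ be the least nonnegative integers missing from $S_p$ in the three classes modulo $3$. We have $D_0x^s=\prod_{k\in S_p}(s-k)\,x^{s-K}$ and $L_0x^{1-k}=3J_kx^{-2-k}$. Applying $L_0D_0=D_0\partial^3$ to $x^s$ shows that the roots of $k^3-(3\nu+1)k-c$ are $1+K-\mu_i$.

For a reduced space, the $\mu_i$ are $0$, $3N_2+1$ and $3N_1+2$. Two of them differ by at most $2$ exactly when $N_1N_2=0$ or $N_2-N_1\in\{0,1\}$. To reach a contradiction, it therefore suffices to verify the hypothesis of Lemma 2 for these $\nu$ and $c$.

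*Step 3: rescaling.* Divide the $k$th group by $e^{p^{(k)}x}$, and let $d_j^{(k)}$ be the coefficients of its monic annihilating operator. They are ratios of Wronskian minors. By the degree bound preceding (7),

$$d_j^{(k)}(x)=\frac{\sum_{i=0}^{\nu}u_{ji}^{(k)}x^{-i}}{1+\sum_{i=1}^{\nu}w_i^{(k)}x^{-i}}.$$

All these coefficients converge, because the Wronskian loses no degree. The limit space consists of polynomials, so its $j$th coefficient is $e_jx^{-j}+O(x^{-j-1})$ at infinity. Hence $u_{ji}^{(k)}\to0$ for $i<j$, and $u_{jj}^{(k)}\to e_j$, where entries with $i>\nu$ are zero.

Now replace $x$ by $x/\varepsilon_k$. The rescaled spaces have exponents $\pm1$ and bounded degrees, so a subsequence converges to a space $Y$. After subtraction of a constant and multiplication by a scalar, $F^{(k)}(p^{(k)}+\varepsilon_kz)$ tends locally uniformly to $z^3-3z$. Thus $Y$ is invariant under $\partial^3-3\partial$.

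The coefficients of its monic annihilator $D$ are the limits of

$$\varepsilon_k^{-j}d_j^{(k)}(x/\varepsilon_k)=\frac{\sum_i\varepsilon_k^{i-j}u_{ji}^{(k)}x^{-i}}{1+\sum_i\varepsilon_k^iw_i^{(k)}x^{-i}}.$$

The denominator tends to $1$, and the numerator terms with $i>j$ tend to $0$. Therefore $d_j$ is a polynomial in $1/x$ of degree at most $j$, with coefficient $e_j$ at $x^{-j}$.

Equation (12) with $\kappa=3$ now gives exactly the operator of Lemma 2, for some $\Delta$. The function $\psi=De^{zx}$ satisfies the hypothesis of that lemma. This contradiction proves $\nu^{(k)}>\nu$ for large $k$. Failure of persistence follows from Lemma 1(d).

*Step 4: the extra waves.* Suppose $\nu^{(k)}$ is bounded, and pass to a convergent subsequence of spaces as in Step 1. By (7), the polynomial $\operatorname{Wr}(f)/E_0$ has winding number $\nu^{(k)}$ at infinity in the $(x,t)$ plane. On any fixed large circle, its winding number is eventually $\nu<\nu^{(k)}$. It therefore has zeros $(x_k,t_k)\to\infty$.

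Translate these zeros to the origin and take another limit of spaces. The limiting Wronskian vanishes at the origin, so it has positive degree, and the limiting RW is nontrivial by Lemma 1(b). But $v(x_k+x,t_k+t)\to1$. Hence $v^{(k)}$ cannot converge uniformly to $v$. ∎

*Line structures*— The preprint version of [1] anticipated six fundamental RWs on one line but did not derive them.

**Theorem 3.** On the background (2), for $\nu=6$ and $\nu=8$, there are RWs depending on a large parameter $\Lambda$ with the following property. There are real points $x_1,\dots,x_\nu$, at mutual distances of order $\Lambda$, such that each $v(x_k+x,t)$ converges locally uniformly to a fundamental RW centered on $t=0$. For $\nu=6$ these are second-order solutions of [1].

*Proof.* Take $\varphi=x^5-10x^3+8x$. The Wronskian

$$W_6=\operatorname{Wr}(\varphi''',\varphi)=60(x^2-2)(3x^4-9x^2+4)$$

has six simple real zeros. Let $V$ be generated under $F(\partial)$ by $\varphi(x/\Lambda)e^{px}$.

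Here $F$ is real on the real axis, so $V$ has a real basis. On the polynomial factor, $F(\partial)-F(p)$ acts as a nonzero multiple of $\partial^3$ plus higher derivatives. After normalization, the Wronskian at $t=0$ is thus a real polynomial in $x/\Lambda$ whose coefficients differ from those of $W_6$ by $O(1/\Lambda)$. It has six real zeros $x_k$, at mutual distances of order $\Lambda$.

For $\nu=8$, choose a real polynomial $\chi$ with $\chi''=\varphi$. Use the two generators $\chi(x/\Lambda)e^{px}$ and $(x^2/\Lambda^2+h)e^{px}$. The limiting Wronskian is proportional to

$$\operatorname{Wr}(x^2+h,\,x,\,\chi''',\,\chi)=hW_6+W_8,\qquad \deg W_8=8.$$

Fix a large real $h$ for which the leading coefficients of $hW_6$ and $W_8$ have opposite signs. There are then six simple real zeros near those of $W_6$, and two more of size $|h|^{1/2}$. These persist for large $\Lambda$.

In either case, translate $x_k$ to the origin. The normalized Wronskian tends to $x$, so the space tends to $e^{px}\operatorname{span}\{1,\dots,x^{K-2},x^K\}$. By Lemma 1(c), this is equivalent to the span of $(x+x_0)e^{px}$ with $x_0$ real. Its denominator is

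$$\tau\propto\Big(x+x_0-\frac1{2p}\Big)^2+4p^2t^2+\frac1{4p^2}.$$

This is a fundamental RW centered on $t=0$. ∎

*Possibilities to observe these vector rogue waves*— No experiment meets a tuning condition exactly. Theorem 1 shows that every pattern of [1], including the six-wave line, is reproduced to any prescribed accuracy by exact solutions on an open set of backgrounds.

For accuracy $\epsilon$ in our norm, the six-wave solutions tolerate a detuning of order $\epsilon$. The four-wave solutions require order $\epsilon^2$ in general. The eight-wave line has $(N_1,N_2)=(1,3)$, so by Theorem 2 it does not persist. These statements concern the existence of exact solutions and do not remove the modulational instability of the background.

*Conclusions*— Principal vector RWs of every order, with any number of components, continue to all nearby backgrounds uniformly in space and time. In the two-component system no other RWs do, and the continuation has an error of order $\delta$ or $\delta^{1/2}$ according to the number of fundamental waves. Six or eight fundamental RWs can emerge simultaneously on one line. We have not classified the persistent RWs at branch points with $r\ge4$, nor determined the largest possible number of collinear waves.

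**References**

[1] L. Ling, B. Guo and L.-C. Zhao, Phys. Rev. E **89**, 041201(R) (2014); arXiv:1311.2720.

[2] B. Guo, L. Ling and Q. P. Liu, Phys. Rev. E **85**, 026607 (2012).

[3] Y. Ohta and J. Yang, Proc. R. Soc. A **468**, 1716 (2012).

[4] B. Yang and J. Yang, *Rogue wave patterns associated with Okamoto polynomial hierarchies*, arXiv:2208.03214.

[5] G. Zhang, L. Ling and Z. Yan, *Higher-order vector Peregrine solitons and asymptotic estimates for the multi-component nonlinear Schrödinger equations*, arXiv:2012.15603.

[6] G. Zhang, P. Huang, B.-F. Feng and C. Wu, *Rogue waves and their patterns in the vector nonlinear Schrödinger equation*, arXiv:2211.05603.

[7] H. Lin and L. Ling, *Vector rogue wave patterns of the multi-component nonlinear Schrödinger equation and generalized mixed Adler–Moser polynomials*, arXiv:2502.12424.

[8] L.-C. Zhao, B. Guo and L. Ling, *High-order rogue wave solutions for the coupled nonlinear Schrödinger equations-II*, arXiv:1505.04491.

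[9] Z. Deng, H. Lin and L. Ling, *Coexistence of two distinct rogue wave patterns in the coupled nonlinear Schrödinger equation*, arXiv:2604.26757.

[10] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[11] G. Wilson, J. Reine Angew. Math. **442**, 177 (1993).

[12] J. J. Duistermaat and F. A. Grünbaum, Commun. Math. Phys. **103**, 177 (1986).
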